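\documentclass[a4paper,reqno,oneside,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\tM}{\widetilde M}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

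\title{Locally conformally product structures of K\"ahler type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C29, 53C55, 32U05, 11R27}
\keywords{Weyl structure, LCK manifolds, OT-manifolds, convex cones}

\begin{document}

\begin{abstract}
The universal cover of a compact locally conformally product (LCP) manifold splits as $\RR^q\times N$, and the only special holonomy that $N$ can have is the K\"ahler one. We classify the LCP manifolds with K\"ahler $N$, in all dimensions, under either of two assumptions: $N$ has no non-trivial holomorphic action of $\CC$, or its K\"ahler form has an equivariant primitive. Up to finite coverings, they are the Oeljeklaus--Toma (OT) manifolds with one complex place and a family built from Lorentzian quadratic forms over totally real fields. Under either assumption, a manifold which is both LCP and locally conformally K\"ahler is therefore finitely covered by an OT-manifold. For complex threefolds we prove this with no assumption.
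\end{abstract}

\maketitle

\section{Introduction}

A closed Weyl connection on a compact conformal manifold $M$ lifts to the Levi-Civita connection of a metric on the universal cover $\tM$, for which deck transformations are similarities. As in Riemannian geometry, one would like to know which holonomy groups occur, and on which manifolds.

Belgun and Moroianu \cite{BM} expected such a connection to be flat or irreducible as soon as it is not exact. Matveev and Nikolayevsky \cite{MN} found an exception. Kourganoff \cite{Kou} then showed that in every exception $\tM$ is the product of a Euclidean space $E=\RR^q$ and an incomplete irreducible manifold $N$. Flamencourt \cite{Fla24} named these structures \emph{locally conformally product} (LCP) and constructed them over arbitrary compact bases with a suitable monodromy. In general, then, $N$ is very flexible.

This article concerns the case where $N$ has special holonomy. This forces $N$ to be K\"ahler (Remark~\ref{holonomy}), and we then say that $M$ is \emph{of K\"ahler type}. The main examples come from locally conformally K\"ahler (LCK) geometry: the manifolds of Oeljeklaus and Toma \cite{OT} with one complex place are both LCK and LCP \cite{MMP}. Flamencourt asked whether there are others \cite[Section~5]{Fla24}.

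Earlier results assume that $N$ is small or homogeneous. Kourganoff \cite[Theorem~1.8]{Kou} treated the case $\dim_\RR N=2$, and Madani, Moroianu and Pilca \cite{MMP} deduced that the LCK examples are then Inoue surfaces. Kanda \cite{Kan} characterized OT-manifolds within a class of solvmanifolds. Flamencourt and Zeghib \cite{FZ} proved that the monodromy is arithmetic when $N$ is modelled on a symmetric space. We assume nothing on the dimension, the homogeneity or the fundamental group. Denote by $\rho(\gamma)$ the similarity ratio of $\gamma\in\pi_1(M)$.

\begin{theorem}\label{main}
For an LCP manifold $M$ of K\"ahler type, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item A finite covering of $M$ is one of the arithmetic LCP manifolds of Example~\ref{models}.
\item Every holomorphic action of $\CC$ on $N$ is trivial.
\item The K\"ahler form of $N$ has a primitive $\lambda$ such that $\gamma^*\lambda=\rho(\gamma)^2\lambda$ for all $\gamma$ in a finite index subgroup of $\pi_1(M)$.
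\end{enumerate}
\end{theorem}

Condition (b) holds as soon as one point of $N$ lies on no entire curve and $N$ has no complete holomorphic vector field vanishing there; it holds in particular if $N$ contains no entire curve. Condition (c) holds if $N$ has an equivariant K\"ahler potential. In the LCK case we obtain:

\begin{theorem}\label{lck}
Let $M$ be a compact LCK manifold, not globally conformally K\"ahler, whose K\"ahler universal cover is reducible and non-flat. Assume that (b) holds, or that (c) holds, or that $\dim_\CC M\le3$. Then the flat part is $\CC$, and a finite covering of $M$ is biholomorphic to an OT-manifold with one complex place.
\end{theorem}

This answers Flamencourt's question for threefolds, but it falls short of a complete answer in higher dimension. We do not exclude manifolds for which both (b) and (c) fail. We know of none, and Section~\ref{questions} describes what one would look like.

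The paper is organized as follows. Section~\ref{prel} contains the background and the examples. Section~\ref{properties} is the core of the proof. We find commuting Hamiltonian Killing fields on $N$, whose orbits carry a closed connection form for an arithmetic reason. Their imaginary flows are defined on convex sets (Proposition~\ref{convex}). The closed connection makes the support functions of these sets pluriharmonic (Proposition~\ref{pluri}). If the sets contain no line, Stokes' formula shows that $N$ is a tube domain over a cone (Proposition~\ref{tube}). In Section~\ref{classification} we identify the cone and the group, and we exclude lines under (c) and in dimension three.

\section{Preliminaries}\label{prel}

\subsection{LCP manifolds}
An LCP manifold is a compact manifold $M$ whose universal cover is a Riemannian product $E\times(N,g)$, on which $\Gamma:=\pi_1(M)$ acts by similarities, not all isometric. Here $E=\RR^q$ with $q\ge1$, and $N$ is irreducible, non-flat and incomplete. The group $\Gamma$ preserves the splitting. Let $\bar P^0$ be the identity component of the closure of its image in $\mathrm{Sim}(N)$. Set $A:=E\times\bar P^0$, where $E$ acts by translations, and $\Gamma_0:=\Gamma\cap A$. We use three known facts.
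\begin{enumerate}[label=(F\arabic*)]
\item $\bar P^0$ is an abelian Lie group acting properly by isometries \cite[Lemmas 4.1, 4.9, 4.13]{Kou}.
\item $\Gamma_0$ is a cocompact lattice of $A$, and $E$ has dense image in $A/\Gamma_0$ (\cite[Lemma~4.18]{Kou}, \cite[Section~3.1]{Fla25}).
\item There is a smooth function $r>0$ on $N$ with $r\circ\gamma=\rho(\gamma)r$ for $\gamma\in\Gamma$ \cite[Proposition~3.6]{Fla24}.
\end{enumerate}
We view the Lie algebra $\ft$ of $A$ as a space of vector fields. The action $\gamma\mapsto\gamma_*$ of $\Gamma$ on $\ft$ preserves the lattice $\ft_\ZZ:=\exp^{-1}\Gamma_0$. By (F2), no proper rational subspace of $\ft$ contains $E$.

\begin{definition}
$M$ is \emph{of K\"ahler type} if $N$ has a parallel orthogonal complex structure $J$ preserved by a finite index subgroup of $\Gamma$.
\end{definition}

\begin{rem}\label{holonomy}
If the holonomy of $N$ is neither the full special orthogonal group nor $\mathrm U(n)$, then $N$ is Einstein by Berger's theorem \cite[Chapter~10]{Bes}. It is then Ricci-flat, since it has a non-isometric similarity. By \cite{Gau}, $\tM$ would be a cone over a complete manifold, which is incompatible with the factor $E$. So the K\"ahler type is the only case of special holonomy. This remark is not used below.
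\end{rem}

We freely replace $M$ by finite coverings, which does not change $A$. In particular we assume that $\Gamma$ preserves $J$ and an orientation of $E$. We write $n:=\dim_\CC N$, $\omega:=g(J\cdot,\cdot)$ and $d^cf:=-df\circ J$.

\subsection{Convex cones}
Let $\cV\subset\RR^s$ be an open convex cone containing no line. Its group $\mathrm{Aut}(\cV)$ of linear automorphisms acts properly on it. The characteristic function $\varphi(y):=\int_{\cV^*}e^{-\langle c,y\rangle}dc$ tends to infinity on $\partial\cV$ and satisfies $\varphi\circ\gamma=|\det\gamma|^{-1}\varphi$ for $\gamma\in\mathrm{Aut}(\cV)$. The Hessian of $\log\varphi$ is positive definite. See \cite[Chapter~I]{FK}. Since $\varphi$ is homogeneous of degree $-s$, the form $d\log\varphi$ has squared norm $s$ for this Hessian.

\subsection{Examples from number fields}

\begin{example}\label{models}
Let $K$ be a number field with $k\ge1$ real embeddings $\sigma_1,\dots,\sigma_k$ and exactly one further archimedean place $\tau$. We consider two situations.
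\begin{enumerate}[label=(\Roman*)]
\item $\tau$ is complex. Put $m=1$, $\cV_i=\RR_+^*$, and let $G$ be the group of units of $\cO_K$ which are positive at every $\sigma_i$.
\item $\tau$ is real, and $m=1$ or $m\ge3$. Let $Q$ be a quadratic form on $K^m$ which is positive definite at $\tau$ and has signature $(1,m-1)$ at every $\sigma_i$. Let $\cV_i\subset\RR^m$ be a component of $\{Q^{\sigma_i}>0\}$. Let $G\subset\mathrm{GL}_m(\cO_K)$ be the group of similitudes of $Q$ preserving every $\cV_i$.
\end{enumerate}
Write $K^m\otimes_\QQ\RR=E\oplus\RR^{km}$, where $E$ is the factor of $\tau$, and put $\cV:=\prod\cV_i$. The group $G$ acts on $E$ by similarities, with ratio $\rho$, and its determinant on $\RR^{km}$ has modulus $\rho^{-q}$. Hence it acts properly on $\cV$. The action is cocompact, by Dirichlet's theorem and by Godement's criterion for the anisotropic form $Q$ \cite[Chapter~5]{Mor}.

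Let $\Lambda\subset G$ be torsion-free of finite index, and put
\[
N:=\RR^{km}+i\cV,\qquad M:=(E\times N)/(\cO_K^m\rtimes\Lambda).
\]
Let $\Phi$ be a function on $\cV$ with positive definite Hessian such that $\Phi\circ\gamma=\rho(\gamma)^2\Phi$ on $\Lambda$, for instance $\Phi=\varphi^{2/q}$. The form $dd^c\Phi$ is K\"ahler on $N$, and the group acts by similarities of $E\times N$. Since $\tM$ has a Euclidean factor, $M$ is LCP \cite[Remark~2.6]{Fla24}. The domain $N$ embeds in a product of half-planes, so it contains no entire curve. In particular it has no flat factor, and it is the non-flat part. Conditions (b) and (c) hold, with $\lambda=d^c\Phi$.
\end{example}

Type (I) consists of the OT-manifolds with one complex place. Type (II) with $m=k=1$ is the example of \cite{MN}. A monodromy group of type (II) with $m=3$ appears in \cite[Section~3]{FZ}.

\section{Properties of LCP manifolds of K\"ahler type}\label{properties}

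From now on $M$ is of K\"ahler type. The letter $C$ denotes positive constants. We often use that $\Gamma$ acts cocompactly on $N$, so that invariant continuous quantities are bounded.

\subsection{A closed connection}
The first assertion below is also contained in \cite{FZ}.

\begin{lemma}\label{connection}
The representation of $\Gamma$ on $\ft$ is semisimple. There are an invariant decomposition $\mathrm{Lie}(\bar P^0)=W\oplus\fp$, with $W$ rational, and a smooth map $x:N\to\fp$, such that
\[
dx(\xi)=\xi\quad(\xi\in\fp),\qquad \gamma^*dx=\gamma_*\circ dx\quad(\gamma\in\Gamma).
\]
\end{lemma}

\begin{proof}
Consider the $\QQ$-algebra generated by $\Gamma$ in $\mathrm{End}(\ft)$. Its radical kills $E$, which is a semisimple module. The common kernel of the radical is rational, so it is all of $\ft$. This proves semisimplicity.

Let $b:\Gamma\to\ft$ be a cocycle. The map $v\mapsto b(\exp v)$ on $\ft_\ZZ$ extends to an element $\hat b$ of the semisimple algebra $\mathrm{End}_\Gamma(\ft)$. These elements form a left ideal, which is defined over $\QQ$ because $\Gamma$ is finitely generated. The ideal is generated by a rational idempotent, so it consists of all the elements vanishing on some rational invariant subspace $W$. The translation part of the action on $E$ is a cocycle for which $\hat b$ is the projection onto $E$. Hence $W\subset\mathrm{Lie}(\bar P^0)$. Let $\fp$ be an invariant complement of $W$ in $\mathrm{Lie}(\bar P^0)$.

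The projection $\pi:\ft\to\fp$ along $E\oplus W$ is then equal to $\hat b$ for a cocycle $b$, which we may take with values in $\fp$. A partition of unity on $M$ gives $x_0:\tM\to\fp$ with $x_0\circ\gamma=\gamma_*x_0+b(\gamma)$. Take the mean value
\[
x(p):=\int_{\ft/\ft_\ZZ}\big(x_0(\exp(v)p)-\pi v\big)\,dv .
\]
The map $x$ has the same equivariance, and $x(\exp(v)p)=x(p)+\pi v$. In particular it depends only on the factor $N$.
\end{proof}

The elements of $\fp$ are commuting holomorphic Killing fields, and the non-zero ones vanish nowhere. For $\xi,\xi'\in\fp$, the function $\omega(\xi,\xi')$ is constant. Let $\fk$ be the kernel of this skew form on $\fp$, and $s:=\dim\fk$. The determinant of $\gamma_*$ has modulus $1$ on $E\oplus\fp\simeq\ft/W$, and $\gamma_*$ multiplies the skew form by $\rho(\gamma)^2$. Therefore
\begin{equation}\label{det}
|\det\gamma_*|_\fk|=\rho(\gamma)^{-\kappa},\qquad \kappa:=q+\dim\fp-s>0 .
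\end{equation}
In particular $s\ge1$. As $N$ is simply connected, there is a map $\mu:N\to\fk^*$ with $d\langle\mu,\xi\rangle=\iota_\xi\omega$ for $\xi\in\fk$. It is invariant under $\fp$, and
\begin{equation}\label{moment}
d\langle\mu,\xi\rangle(J\eta)=g(\xi,\eta)\qquad(\xi,\eta\in\fk).
\end{equation}
We denote by $|\cdot|_p$ the norm induced on $\fk$ by $g$ at $p$, and also the dual norm. We extend each $c\in\fk^*$ by zero on a fixed invariant complement of $\fk$ in $\fp$. By cocompactness,
\begin{equation}\label{bound}
|d\langle c,x\rangle(Y)|\le C\,|c|_p\,|Y|\qquad(c\in\fk^*,\ Y\in T_pN).
\end{equation}

\subsection{Convexity of the imaginary orbits}
The fields $J\eta$, $\eta\in\fk$, commute but need not be complete. Let $\Omega_p\subset\fk$ be the set of $\eta$ for which the flow of $J\eta$ from $p$ exists up to time $1$, and let $p_\eta$ be its endpoint. The set $\Omega_p$ is open and star-shaped, and $\Omega_{\gamma p}=\gamma_*\Omega_p$. The map $\eta\mapsto p_\eta$ sends each constant field $\zeta$ to $J\zeta$. By \eqref{moment}, there is a function $\Psi_p$ on $\Omega_p$ with
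\[
\Psi_p(0)=0,\qquad d\Psi_p|_\eta=\mu(p_\eta)-\mu(p),\qquad \mathrm{Hess}\,\Psi_p|_\eta=|\cdot|^2_{p_\eta}.
\]
It increases strictly along the rays from $0$, which is its only critical point.

By cocompactness, there is $\varepsilon>0$ such that each ellipsoid
\[
B_p:=\{\zeta\in\fk:\ |\zeta|_p\le\varepsilon r(p)\}
\]
lies in $\Omega_p$, and such that $r$ and $|\cdot|^2$ at the points $p_\zeta$, $\zeta\in B_p$, are within a factor $2$ of their values at $p$. We have $B_{\gamma p}=\gamma_*B_p$, so \eqref{det} gives $\vol B_p\ge r(p)^{-\kappa}/C$. These ellipsoids become \emph{large} when $r$ tends to $0$. This is what prevents the orbits from having holes.

\begin{prop}\label{convex}
The set $\Omega_p$ is convex, and the sublevel sets of $\Psi_p$ are compact. There is a constant $C_p$ such that
\begin{equation}\label{polynomial}
r(p_\eta)^{-\kappa}\le C_p\,(1+\Psi_p(\eta))^s\qquad(\eta\in\Omega_p).
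\end{equation}
\end{prop}

\begin{proof}
Let $S_t:=\{\Psi_p\le t\}$. We first claim that if $S_t$ is compact and $\eta\in S_t$, then
\begin{equation}\label{alternative}
r(p_\eta)\ge r(p)/2\qquad\text{or}\qquad r(p_\eta)^{-\kappa}\le C\vol S_t .
\end{equation}
Put $p':=p_\eta$, $R:=\varepsilon r(p')$ and $a:=\mu(p')-\mu(p)$; norms are taken at $p'$. On $B_{p'}$, the convex function $f(\zeta):=\Psi_{p'}(\zeta)+\langle a,\zeta\rangle$ satisfies
\[
\tfrac14|\zeta|^2+\langle a,\zeta\rangle\le f(\zeta)\le|\zeta|^2+\langle a,\zeta\rangle .
\]
Let $B':=\{f\le0\}$ and $\zeta\in B'$. As long as the segment from $\eta$ in the direction $\zeta$ stays in $\Omega_p$, we have $\Psi_p(\eta+\theta\zeta)=\Psi_p(\eta)+f(\theta\zeta)\le t$ for $\theta\le1$. Since $S_t$ is compact, the segment cannot leave $\Omega_p$. Thus $\eta+B'\subset S_t$.

If $|a|\ge R/4$, then $B'$ contains a ball of radius $R/8$, which gives the second alternative. If $|a|<R/4$, then $f>0$ on $\partial B_{p'}$, so $f$ has a critical point $\zeta\in B'$. Then $\eta+\zeta$ is critical for $\Psi_p$, so it is $0$. Hence $p=p'_\zeta$, which gives the first alternative.

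The set $S_t$ is compact for small $t$. Let $t_0$ be the supremum of such $t$, and suppose that it is finite. For $t<t_0$, the set $S_t$ is compact, connected and locally convex, hence convex by the Tietze--Nakajima theorem. So $S:=\{\Psi_p<t_0\}$ is convex. It is bounded, because $S\subset2S_{t_0/2}$. By \eqref{alternative}, $r(p_\eta)\ge r_0>0$ on $S$.

Suppose that some $\eta\in\bar S$ is not in $\Omega_p$. For $\theta<1$, the vector $(1-\theta)\eta$ is then outside $B_{p_{\theta\eta}}$, so
\[
\frac{d^2}{d\theta^2}\Psi_p(\theta\eta)\ge\frac{\varepsilon^2r_0^2}{(1-\theta)^2}.
\]
This makes $\Psi_p$ unbounded on $S$, which is absurd. So $\bar S$ is a compact subset of $\Omega_p$. As $\Psi_p$ increases strictly along rays, $S_t$ is compact for some $t>t_0$, a contradiction.

All the $S_t$ are therefore compact and convex, and their union is $\Omega_p$. Finally, \eqref{polynomial} follows from \eqref{alternative} and from $S_t\subset tS_1$ for $t\ge1$.
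\end{proof}

It follows that $\Omega_{p_\eta}=\Omega_p-\eta$. Moreover, the holomorphic immersion
\begin{equation}\label{orbit}
\fk+i\Omega_p\to N,\qquad a+i\eta\mapsto\exp(a)\,p_\eta
\end{equation}
is injective. Indeed, $\mu$ determines $\eta$ by strict convexity, and then $x$ determines $a$. The images of these maps form a partition of $N$.

\subsection{Pluriharmonic support functions}
For $c\in\fk^*$, consider the lower semicontinuous function
\[
h_c:N\to[0,+\infty],\qquad h_c(p):=\sup_{\eta\in\Omega_p}\langle c,\eta\rangle .
\]
The proof of the next result combines Kiselman's minimum principle \cite{Kis} with a length--area estimate in the style of Ahlfors. The minimum principle alone would only show that $-h_c$ is plurisubharmonic. The closed form $dx$ gives the opposite inequality.

\begin{prop}\label{pluri}
Either $h_c\equiv+\infty$, or $h_c$ is finite and pluriharmonic.
\end{prop}

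\begin{proof}
Let $u$ be a germ of holomorphic map from $(\CC,0)$ to $N$, and $h:=h_c\circ u$. It is enough to show that, near $0$, $h$ is either harmonic or identically $+\infty$. Indeed, the same alternative then holds on every holomorphic disc. By connectedness, $h_c$ is everywhere infinite or everywhere finite. In the second case it has the mean value property on all complex lines of a chart, so it is pluriharmonic.

\emph{Step 1: a potential.} Put $F(z,a+i\eta):=\exp(a)\,u(z)_\eta$ for $\eta\in\Omega_{u(z)}$. This map is holomorphic. Choose $\phi$ with $dd^c\phi=u^*\omega$, and set
\[
\Psi(z,\eta):=\phi(z)+\langle\mu(u(z)),\eta\rangle+\Psi_{u(z)}(\eta).
\]
We have $\partial_\eta\Psi=\mu\circ F$. So the closed $(1,1)$-form $F^*\omega-dd^c\Psi$ is annihilated by $\fk$, hence also by $J\fk$. It is thus pulled back from the $z$-plane, and it vanishes on $\{a=\eta=0\}$. Therefore $F^*\omega=dd^c\Psi$.

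\emph{Step 2: the Legendre transform.} Put $c_t:=\mu(u(0))+tc$ for $t\ge0$, and
\[
G_t(z):=\sup_\eta\big(\langle c_t,\eta\rangle-\Psi(z,\eta)\big).
\]
The set of $(t,z)$ where the supremum is attained is open, and the maximizer $y_t(z)$ is smooth there. For a vector $Y$ tangent to the $z$-plane, put
\[
\hat Y:=\big(Y,\,-d^cy_t(Y)+i\,dy_t(Y)\big).
\]
This lift is complex linear, and tangent to the submanifold $\{\eta=y_t(z)\}$. On this submanifold, $d^c\Psi=-d^cG_t-\langle c_t,da\rangle$. Consequently
\begin{equation}\label{reduced}
-dd^cG_t(Y,JY)=dd^c\Psi(\hat Y,J\hat Y)=|F_*\hat Y|^2 .
\end{equation}

The first equality also holds with $\Psi$ replaced by the plurisubharmonic function $\Psi+\delta|\eta|^2$, where $\delta>0$ and $|\cdot|$ is a fixed Euclidean norm. For this function the supremum is always attained, by Proposition~\ref{convex}. Letting $\delta$ decrease to $0$ shows that $G_t$ is superharmonic or identically $+\infty$.

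The supremum defining $G_0(0)$ is attained at $\eta=0$. After rescaling $z$, we may assume that $y_0$ is defined on a disc containing the closure of the unit disc $\DD$. After adding a constant to $\phi$, we may assume $G_0\le0$ there. Then $G_t/t$ increases to $h$, and
\[
G_0+t\langle c,y_0\rangle\le G_t\le G_0+th .
\]
Assume that $h\not\equiv+\infty$. Then $h$ and all the $G_t$ are superharmonic, hence locally integrable, and $\{h=+\infty\}$ is polar. Where $h$ is finite, $y_t$ exists for all $t\ge0$, because $\Psi(z,\cdot)-c_0$ has compact sublevel sets. At these points,
\[
\partial_tG_t=\langle c,y_t\rangle,\qquad W_t:=\partial_t\langle c,y_t\rangle=|c|^2_{F(z,iy_t)},\qquad \int_0^\infty W_t\,dt\le h-\langle c,y_0\rangle .
\]
Hence $w(t):=\big(\int_\DD W_t\big)^{1/2}$ belongs to $L^2(0,\infty)$.

\emph{Step 3: length and area.} Let $\nu_t:=-dd^cG_t$, a positive measure, and let $\lambda_t$ be its density on the open set where $y_t$ exists. A polar set has Hausdorff dimension zero. So for almost every $\varrho<1$, the function $h$ is finite on the circle $|z|=\varrho$. For such a radius, Stokes' formula gives
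\[
\frac d{dt}\,\nu_t(\{|z|<\varrho\})=-\oint_{|z|=\varrho}d^c\langle c,y_t\rangle .
\]
We now use $x$. Since $x(F(z,a+i\eta))=x(F(z,i\eta))+a$, we have
\[
d\langle c,x\rangle(F_*\hat Y)=df_t(Y)-d^c\langle c,y_t\rangle(Y),\qquad f_t(z):=\langle c,x(F(z,iy_t(z)))\rangle .
\]
The integral of $df_t$ on the circle is zero. By \eqref{bound} and \eqref{reduced},
\[
\frac d{dt}\,\nu_t(\{|z|<\varrho\})\le C\oint_{|z|=\varrho}\sqrt{W_t\lambda_t}\;|dz| .
\]
Put $\alpha(t):=\int_\DD(1-|z|)^2d\nu_t$. This function is locally bounded, by the above bounds on $G_t$. Multiply the last inequality by $2(1-\varrho)$, integrate in $\varrho$ and $t$, and apply the Cauchy--Schwarz inequality. We get
\[
\alpha(T)\le\alpha(0)+2C\int_0^T\sqrt{\alpha(t)}\;w(t)\,dt .
\]
Taking suprema over $[0,T]$ gives $\sqrt{\alpha(T)}\le\sqrt{\alpha(0)}+2C\int_0^Tw$. The right-hand side is $o(\sqrt T)$, because $w\in L^2$. So $\nu_T/T$ tends to $0$ on $\DD$. Since $G_T/T$ tends to $h$ in $L^1_{\mathrm{loc}}$, the function $h$ is harmonic on $\DD$.
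\end{proof}

The convex cone $\cC:=\{c\in\fk^*:h_c<+\infty\}$ is thus independent of the point. Its polar cone
\[
\cR:=\{\eta\in\fk:\ \langle c,\eta\rangle\le0\text{ for all }c\in\cC\}
\]
is the recession cone of every $\Omega_p$. Both cones are $\Gamma$-invariant, and so is the subspace
\[
\fl:=\cR\cap(-\cR).
\]
For $\eta\in\fl$, the field $J\eta$ is complete. By \eqref{orbit}, if $\fl\neq0$ then $N$ carries a free holomorphic action of $\CC$.

\subsection{The non-flat part as a tube domain}

\begin{lemma}\label{cone}
If $\fl=0$, then the interior $\cV$ of $\cR$ is not empty, and there is a pluriharmonic map $y:N\to\cV$ such that $\Omega_p=\cV-y(p)$ for all $p$.
\end{lemma}

\begin{proof}
Let $\fk'$ be an invariant complement of the span of $\cR$, and $\Omega'_p:=\Omega_p\cap\fk'$. There are finitely many $c_j\in\cC$ such that $\max_jc_j>0$ on $\fk'\setminus\{0\}$. The functions $h_{c_j}$ are continuous. Hence $\Omega'_p\subset CB_p$ for $p$ in a compact set, and then for all $p$ by equivariance. As $B_p$ is symmetric, $-\Omega'_p\subset C\Omega'_p$.

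Let $\eta\in\Omega'_p$. Applying this inclusion at $p_\eta$ to the vector $-\eta\in\Omega'_{p_\eta}$ gives $(1+1/C)\eta\in\Omega'_p$. Since $\Omega'_p$ is bounded, $\fk'=0$. So $\cV\ne\emptyset$. Also $\cC$ has non-empty interior and its closure contains no line.

Now set
\[
I_1(p):=\int_\cC e^{-h_c(p)}dc,\qquad I_2(p):=\int_{\cC\times\cC}e^{-h_{c+c'}(p)}dc\,dc' .
\]
These functions are finite and continuous, because $h_c(p)\ge\varepsilon r(p)|c|_p$. The ratio $I_2/I_1^2$ is $\Gamma$-invariant, and it is at least $1$ because $h_{c+c'}\le h_c+h_{c'}$. For $\eta\in\cV$ we have $h_c(p_{T\eta})=h_c(p)-T\langle c,\eta\rangle$. The change of variables $c\mapsto c/T$ then shows that the ratio at $p_{T\eta}$ tends to $1$ as $T\to\infty$. By cocompactness, it equals $1$ at some point.

For $c,c'$ in the interior of $\cC$, the non-negative pluriharmonic function $h_c+h_{c'}-h_{c+c'}$ vanishes at that point, hence everywhere. So $h_c=-\langle c,y\rangle$ on the interior of $\cC$, for a pluriharmonic map $y:N\to\fk$. This means that $\Omega_p=\cV-y(p)$. Finally $y(p)\in\cV$, because $0\in\Omega_p$.
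\end{proof}

\begin{lemma}\label{equality}
We have $\dim\fp+s\le2n$. If equality holds, then $\fp=\fk$, the map \eqref{orbit} is a biholomorphism, and $\bar P^0$ is the group of real translations.
\end{lemma}

\begin{proof}
The form $d\mu$ vanishes on $\fp$ and is injective on $J\fk$. So $\fp\oplus J\fk$ injects into every tangent space, which gives the inequality.

In case of equality, this space gives a frame of commuting fields. For $\xi\in\fp$, the field $J\xi$ commutes with the frame, so its coefficients are constant. Hence $\fp\oplus J\fk$ is stable under $J$. If $\fp\neq\fk$, then $\dim\fp>n$, so $\fp\cap J\fp\ne0$. But if a holomorphic field $\xi$ and $J\xi$ are both Killing, then $J\nabla\xi$ is both symmetric and skew. So $\xi$ is parallel, hence zero, as $N$ is irreducible and non-flat. Thus $\fp=\fk$ and $s=n$.

The images of the maps \eqref{orbit} are now open, so there is only one. An element of $\mathrm{Lie}(\bar P^0)$ commutes with the frame, so it is of the form $\xi+J\eta$ with $\xi,\eta\in\fk$. Then $J\eta$ is Killing, so $\eta=0$.
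\end{proof}

\begin{prop}\label{tube}
If $\fl=0$, then $\ft=E\oplus\fk$ and $N\simeq\fk+i\cV$. The group $\Gamma$ acts on $\tM=\ft\times\cV$ by maps $(v,y)\mapsto(\gamma_*v+b_\gamma,\gamma_*y)$.
\end{prop}

\begin{proof}
The map $y$ of Lemma~\ref{cone} satisfies $y\circ\gamma=\gamma_*y$ and $y(p_\eta)=y(p)+\eta$. It is therefore the imaginary part of a holomorphic submersion $N\to\fk\otimes\CC$. Put $\psi:=\log\varphi\circ y$ and $\sigma:=dd^c\psi$. The form $\sigma$ is semi-positive of rank $s$. Since $d\log\varphi$ has squared norm $s$, we have
\[
d\psi\wedge d^c\psi\wedge\sigma^{s-1}=\sigma^s .
\]
By \eqref{det}, $\gamma^*\psi=\psi+\kappa\log\rho(\gamma)$. With $\beta:=(q+2n-2s)/\kappa$, the form
\[
e^{-\beta\psi}\,d^c\psi\wedge\sigma^{s-1}\wedge\omega^{n-s}\wedge\vol_E
\]
descends to $M$. Its differential is $(1-\beta)$ times the volume form $e^{-\beta\psi}\sigma^s\wedge\omega^{n-s}\wedge\vol_E$. Stokes' formula gives $\beta=1$, that is, $\dim\fp+s=2n$.

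We conclude by Lemma~\ref{equality}. The action is affine because $\Gamma$ is holomorphic on $N$ and normalizes the real translations.
\end{proof}

\section{Classification}\label{classification}

\subsection{The monodromy}

\begin{prop}\label{arith}
If $\fl=0$, then a finite covering of $M$ is one of the manifolds of Example~\ref{models}. If moreover $\Gamma$ preserves a complex structure on $E$, it is of type (I).
\end{prop}

\begin{proof}
By Proposition~\ref{tube}, $\Lambda:=\Gamma/\Gamma_0$ is a subgroup of $\mathrm{GL}(\ft_\ZZ)$, acting properly and cocompactly on $\cV$. After a finite covering, it is torsion-free with connected Zariski closure. It is then a cocompact lattice in $\mathrm{Aut}(\cV)$.

\emph{Step 1: the centre.} This step follows Vey \cite{Vey} and Benoist \cite{Ben}. Let $\mathcal A$ be the semisimple algebra $\mathrm{End}_\Lambda(\fk)$. For $a\in\mathcal A$, the field $y\mapsto ay$ descends to the compact manifold $\cV/\Lambda$, so $\exp a$ preserves $\cV$. Each idempotent $e=\lim_{t\to\infty}\exp(t(e-1))$ therefore preserves $\bar\cV$.

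If $\mathcal A$ had a simple factor other than $\RR$, it would contain a non-zero idempotent $e$ and an element $I=eIe$ with $I^2=-e$. Then $\exp(\pi I)=1-2e$ would preserve $\bar\cV$, which would contain a line. Hence $\fk=\fk_1\oplus\dots\oplus\fk_k$ with absolutely irreducible summands, $\cV=\prod\cV_i$, and $\exp\mathcal A=(\RR_+^*)^k$.

The central subgroup $\cZ:=\Lambda\cap\exp\mathcal A$ is cocompact in $\exp\mathcal A$. Indeed, write a sequence of $\exp\mathcal A$ as $\gamma_jg_j$, with $\gamma_j\in\Lambda$ and $g_j$ bounded. For each generator $\gamma$ of $\Lambda$, the sequence $\gamma_j^{-1}\gamma\gamma_j=g_j\gamma g_j^{-1}$ is bounded, hence constant along a subsequence. Along this subsequence, all the $\gamma_j$ lie in one coset of $\cZ$.

\emph{Step 2: the field.} Let $K\subset\mathrm{End}(\ft_\QQ)$ be the commutative semisimple $\QQ$-algebra generated by $\cZ$. Its homomorphisms to $\CC$ are the characters $\sigma_i$ by which it acts on the $\fk_i$, and the characters occurring in $E\otimes\CC$. The latter have modulus $\rho$ on $\cZ$.

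The elements $e_i:=\log\sigma_i$ form a basis of $\mathrm{Hom}(\cZ,\RR)$. By \eqref{det}, $e_0:=\log\rho$ is a combination of them with negative coefficients. So $e_0,\dots,e_k$ are the vertices of a simplex containing $0$ in its interior. The elements of $\cZ$ are units, so the logarithms of the moduli add up to $0$ over each Galois orbit of characters. Every orbit therefore contains all the $\sigma_i$. Thus $K$ is a field, $\ft_\QQ\simeq K^m$ for some $m$, and $\Lambda\subset\mathrm{GL}_m(K)$.

Let $\tau,\tau'$ be two embeddings of $K$ occurring in $E\otimes\CC$. Then $\tau\bar\tau=\tau'\bar\tau'$ on $\cZ$. Apply an automorphism $\alpha$ of $\CC$ with $\alpha\tau=\sigma_1$, and take logarithms of moduli. We get a relation $e_1+e_a=e_b+e_c$. By affine independence, $b$ or $c$ is $1$. Hence $\sigma_1$ is $\alpha\tau'$ or $\alpha\bar\tau'$, that is, $\tau\in\{\tau',\bar\tau'\}$. So $E$ corresponds to a single place $\tau$ of $K$. (For OT-manifolds, this is the theorem of Deaconu and Vuletescu \cite{DV}.)

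\emph{Step 3: $\tau$ is complex.} The group $\tau(\Lambda)$ preserves a positive Hermitian form on $\CC^m$ up to scalars. So there is an invertible matrix $S$ with ${}^t\bar\tau(\gamma)\,S\,\tau(\gamma)\in\CC^*S$ for all $\gamma\in\Lambda$. Apply $\alpha$, and put $\sigma':=\alpha\bar\tau\ne\sigma_1$. A sequence of $\Lambda$ which is bounded in $\mathrm{PGL}_m(\CC)$ under $\sigma'$ is then also bounded under $\sigma_1$.

If $m\ge2$, the projectivization of $\cV_1$ is not compact. Cocompactness on $\prod\cV_i$ then gives a sequence which is projectively unbounded under $\sigma_1$, and bounded under the other $\sigma_i$. It is also projectively bounded under $\tau$ and $\bar\tau$. This is a contradiction, so $m=1$. The data are of type (I).

\emph{Step 4: $\tau$ is real.} The representation $E$ is a Galois conjugate of $\fk_1$, so it is absolutely irreducible. In particular it has no invariant complex structure.

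Consider two non-zero bilinear forms on $E\otimes\CC$ which are invariant up to scalars. They are non-degenerate, so their multipliers have the same $m$-th power. The multipliers are then equal, by Zariski connectedness, and the forms are proportional, by Schur's lemma. Hence the Euclidean metric of $E$ is a multiple of $Q^\tau$, for a quadratic form $Q$ on $K^m$ of which $\Lambda$ consists of similitudes.

Let $Q_i:=Q^{\sigma_i}$, and let $\varphi_i$ be the characteristic function of $\cV_i$. The function $|Q_i|\varphi_i^{2/m}$ on $\cV$ is $\Lambda$-invariant, hence bounded. So $Q_i$ vanishes on $\partial\cV_i$. Let $m\ge2$ and $y\in\cV_i$. Every plane through $y$ meets $\partial\cV_i$ in two isotropic rays. Since $Q_i\ne0$, it follows that $Q_i(y)\ne0$, and that $Q_i$ is definite of the opposite sign on $y^\perp$. So $\cV_i$ is a light cone of $\pm Q_i$. We fix the signs by multiplying $Q$ by an element of $K$. The case $m=2$ is excluded, since the two isotropic lines would be invariant. The data are of type (II).

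\emph{Step 5: the group and the metric.} Choose $z\in\cZ$ with $\rho(z)\neq1$ and $\sigma_i(z)\ne\rho(z)^2$ for all $i$. As $z-1$ is invertible, a lift of $z$ to $\Gamma$ has a fixed point in $\ft$, which we take as the origin. Its commutator with $\gamma\in\Gamma$ is the translation by $(z-1)b_\gamma$. So $\Gamma$ has finite index in $(z-1)^{-1}\ft_\ZZ\rtimes\Lambda$. For a suitable $K$-basis of $\ft_\QQ$, it therefore contains $\cO_K^m\rtimes\Lambda'$, with $\Lambda'$ of finite index in $\Lambda$. The group $\Lambda'$ has finite index in the group $G$ of Example~\ref{models}, since both act properly and cocompactly on $\cV$.

Finally, $\omega=dd^c\Phi$ for a function $\Phi$ on $\cV$, namely a translate of $\Psi_p$, which is unique up to affine functions. The group $\Lambda$ acts on the affine space of these potentials by $\Phi\mapsto\rho(\gamma)^{-2}\Phi\circ\gamma$. By our choice, $z$ has a unique fixed point there. As $z$ is central, this potential is fixed by $\Lambda$.
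\end{proof}

\subsection{Complete imaginary orbits}
The moment map $\mu$ is equivariant for an affine action of $\Gamma$ on $\fk^*$, whose linear part is $c\mapsto\rho(\gamma)^2c\circ\gamma_*^{-1}$.

\begin{prop}\label{fixed}
If this affine action has a fixed point, then $\fl=0$.
\end{prop}

\begin{proof}
Take the fixed point as the origin. By cocompactness, $|\langle\mu(p),\eta\rangle|\le C\,r(p)|\eta|_p$.

Assume $\fl\ne0$. The quotient by $\Gamma$ of the space of pairs $(p,\RR_+\eta)$, with $p\in\tM$ and $\eta\in\fl\setminus\{0\}$, is compact. The field $rJ\eta/|\eta|$ defines a flow on it, whose time we denote by $\theta$. The derivatives of $\log r$ and $\log|\eta|$ along the flow are continuous functions on this compact space. Along an orbit, put $f:=\langle\mu,\eta\rangle$, and let $t$ be the time of the flow of $J\eta$. Then
\[
\frac{df}{d\theta}=r|\eta|\ge\frac{|f|}C,\qquad \frac{dt}{d\theta}=\frac r{|\eta|}.
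\]
Changing $\eta$ into $-\eta$ if necessary, we find a point where $f>0$. Along its forward orbit $f$ grows exponentially, and so does $r|\eta|$. Hence the derivative of $\log(r|\eta|)$ has positive mean for some ergodic invariant probability measure. Birkhoff's theorem gives an orbit on which
\[
r=e^{a\theta+o(\theta)},\qquad|\eta|=e^{b\theta+o(\theta)}\qquad(\theta\to\pm\infty),\qquad a+b>0 .
\]
The field $J\eta$ is complete, so $t$ is unbounded in both directions. This forces $a=b>0$.

Let $\theta\to-\infty$ on this orbit. Then $f$ is bounded and $|t|\le e^{o(|\theta|)}$, so $\Psi_p(t\eta)\le C|t|\le e^{o(|\theta|)}$. But $r^{-\kappa}$ grows exponentially, which contradicts \eqref{polynomial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We saw in Example~\ref{models} that (a) implies (b) and (c). By Proposition~\ref{arith}, it remains to show that each of (b) and (c) implies $\fl=0$. For (b), this was noted after Proposition~\ref{pluri}. Under (c), the form $\lambda$ is invariant under a dense subgroup of $\bar P^0$, hence under $\bar P^0$. So $\langle\mu,\xi\rangle:=-\lambda(\xi)$ defines a moment map, which is equivariant for the linear action. Proposition~\ref{fixed} applies.
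\end{proof}

\subsection{LCK manifolds}
We use three results on low-dimensional manifolds. A closed affine surface has Euler characteristic zero \cite{Benz}. A closed orientable $3$-orbifold covered by a manifold is finitely covered by a manifold \cite[Corollary~1.3]{BLP}. Lastly, let a closed $3$-manifold carry a transversely holomorphic flow. By the classification of Brunella and Ghys \cite{Bru,Ghy}, its fundamental group is virtually abelian, or the flow is a Seifert fibration, or the manifold is a torus bundle over the circle with hyperbolic monodromy.

\begin{proof}[Proof of Theorem~\ref{lck}]
By \cite[Theorem~1.5]{Kou}, $M$ is LCP. The parallel complex structure preserves $E$ and $N$, so $M$ is of K\"ahler type and $q$ is even. It suffices to show that $\fl=0$. Indeed, Proposition~\ref{arith} then gives a covering of type (I). The complex structure of $E=\CC$ commutes with $\tau(K)$, so it is the standard one, up to replacing $\tau$ by $\bar\tau$.

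We have already shown that $\fl=0$ under (b) or (c). Assume now that $\dim_\CC M\le3$, so that $n\le2$, and suppose that $\fl\ne0$.

\emph{Case 1: $\dim\fp+s=2n$.} By Lemma~\ref{equality}, $N$ is a tube over a convex domain $\Omega\subset\fk$. The group $\Lambda=\Gamma/\Gamma_0$ acts on $\Omega$ properly and cocompactly by affine maps. After a finite covering, the quotient is a circle or a $2$-torus, and $\Lambda=\ZZ^n$.

The sum of the non-trivial isotypic components of $\ft$ is rational and contains $E$. So $\Lambda$ fixes no non-zero vector of $\ft$. Being abelian and acting semisimply, it has a fixed point for its affine action on $\fk$, which we take as the origin. Let $\fk'$ be an invariant complement of $\fl$. Since $\Omega+\fl=\Omega$, the set $\Omega\cap\fk'$ is non-empty. It is an invariant contractible manifold of dimension less than $n$, and $\ZZ^n$ cannot act properly on it.

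\emph{Case 2: $\dim\fp+s<2n$.} Since $\dim\fp-s$ is even, we have $n=q=2$ and $\fp=\fk=\RR\xi$. After a finite covering, $\gamma_*\xi=\rho(\gamma)^{-2}\xi$. If $\rho(\gamma)\ne1$, the characteristic polynomial of $\gamma_*$ on $\ft/W$ is an integral cubic with constant term $\pm1$ and no root of modulus $1$. It is therefore irreducible, and
\begin{equation}\label{cubic}
\rho(\gamma)^4\text{ has degree }3\text{ over }\QQ .
\end{equation}
This rational polynomial annihilates $E$, hence $\ft$. So $\dim W$ is a multiple of $3$. If $W\ne0$, then $\dim\bar P^0\ge4$. A proper effective action of an abelian group has trivial principal isotropy, so $\bar P^0$ would be transitive, and $N$ would be complete. Thus $\bar P^0=\exp\fk$.

The quotient $\widetilde\Sigma:=N/\bar P^0$ is a simply connected $3$-manifold. The image $\Lambda'$ of $\Gamma$ in its diffeomorphism group acts properly and cocompactly. After a finite covering, $\Sigma:=\widetilde\Sigma/\Lambda'$ is a closed orientable manifold, on which $J\xi$ induces a transversely holomorphic flow. The functions $r$ and $\mu$ descend to $\widetilde\Sigma$. So $\Lambda'$ acts on $\fk^*=\RR$ by affine maps with linear part $\rho^4$.

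This action contains non-trivial dilations. By Proposition~\ref{fixed}, no finite index subgroup has a fixed point. Consequently, a central element of a finite index subgroup of $\Lambda'$ acts trivially on $\RR$, and $\Lambda'$ is not virtually abelian.

If the flow were a Seifert fibration, the class of a regular fibre would be central in a finite index subgroup. It would act non-trivially on $\RR$, since $\mu$ increases along the flow. So the only remaining case is $\Lambda'=\ZZ^2\rtimes\ZZ$ with hyperbolic monodromy. There $\ZZ^2$ acts on $\RR$ by translations, not all trivial. For a generator $\gamma$ of $\ZZ$, the number $\rho(\gamma)^4$ is then an eigenvalue of the monodromy. It is quadratic, which contradicts \eqref{cubic}.
\end{proof}

\section{Some open questions}\label{questions}

The results above reduce the classification of LCP manifolds of K\"ahler type to one question.
\begin{itemize}
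\item Is $\fl$ always zero?
\end{itemize}
A positive answer would remove the assumptions from Theorem~\ref{lck}. In a counterexample, $\fl\otimes\CC$ would act freely and holomorphically on $N$, so that every point of $N$ would lie on an entire curve. By Proposition~\ref{fixed}, the moment map would also define a non-zero class in $H^1(\Gamma,\fk^*\otimes\rho^2)$, where $\rho^2$ denotes the one-dimensional representation. Our argument stops there because the support functions in the directions of $\fl$ are infinite, so that Proposition~\ref{pluri} gives no information about them.

The first open case for LCK manifolds is complex dimension four, where the classification of transversely holomorphic flows on $3$-manifolds is no longer sufficient.
\begin{itemize}
\item Can an LCK manifold with K\"ahler cover $\CC\times N$ have $\fp=\fl$ of dimension one?
\end{itemize}

\end{document}
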